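\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\K{{\mathbb K}}
\def\WQSym{{\bf WQSym}}
\def\PQSym{{\bf PQSym}}
\def\M{{\bf M}}
\def\N{{\bf N}}
\def\G{{\bf G}}
\def\EW{{\mathcal E}}
\def\LW{{\mathcal L}}
\def\SG{{\mathfrak S}}
\def\g{{\mathfrak g}}
\def\a{{\bf a}}
\def\b{{\bf b}}
\def\c{{\bf c}}
\def\pack{{\rm pack}}
\def\Park{{\rm Park}}
\def\last{{\rm last}}
\def\Id{{\rm Id}}
\def\PW{{\rm PW}}
\def\shuffle{\mathbin{\sqcup\!\sqcup}}
\def\hplus{\mathbin{\hat+}}

\title{Two multiplicative bases and the structure of $\WQSym$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Novelli and Thibon that the Hopf
algebra of packed words is a sub-bidendriform bialgebra of $\PQSym^*$, and is
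free, cofree and self-dual, with a free primitive Lie algebra. The main point
is that this algebra and its dual have unitriangular bases with the same
product and the same coproduct.

\medskip\noindent{\sc R\'esum\'e.}
Nous d\'emontrons directement le th\'eor\`eme de Novelli et Thibon selon lequel
l'alg\`ebre de Hopf des mots tass\'es est une sous-big\`ebre bidendriforme de
$\PQSym^*$, libre, colibre et autoduale, dont l'alg\`ebre de Lie primitive est
libre. Le point essentiel est que cette alg\`ebre et sa duale poss\`edent des
bases unitriangulaires ayant le m\^eme produit et le m\^eme coproduit.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This note gives an elementary proof of the structure theorem for $\WQSym$,
Hivert's Hopf algebra of word quasi-symmetric functions~\cite{Hiv}.
Novelli and Thibon~\cite[Theorem~2.5]{NT} embedded $\WQSym$ in the bidendriform
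bialgebra $\PQSym^*$ of parking functions. They then deduced from Foissy's
rigidity theorem~\cite{Foi07} that it is free, cofree and self-dual, and that
its primitive Lie algebra is free.

Other routes to these properties are known. Bergeron and Zabrocki~\cite{BZ}
proved freeness and cofreeness directly, and Foissy~\cite{Foi12} showed that
these two properties imply self-duality, by building a pairing degree by
degree. Explicit self-dualities were given by Foissy and Patras~\cite{FP}, by
Vargas~\cite{Var}, and by Mlodecki~\cite{Ml}, whose isomorphism also respects
the bidendriform structure. The closest to this note is~\cite{FP}. There,
$\WQSym$ is identified with a Hopf algebra of double posets, the
Malvenuto--Reutenauer pairing by pictures~\cite{MR} is restricted to it, and
nondegeneracy comes from~\cite{FMP}. As for the primitive Lie algebra,
Foissy~\cite{Foi23} proved that it is free in any graded connected bialgebra
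which is free as an algebra, using the Cartier--Milnor--Moore and Shirshov--Witt
theorems. Yu and Zhou~\cite{YZ} have since obtained the freeness of coideal
subalgebras from Cohn's inheritance theorem and a relative
Poincar\'e--Birkhoff--Witt theorem.

None of these results is used below. We attach to a packed word $u$ the set of
words lying above it in the pseudo-permutohedron order~\cite{KLNPS}. Their sum
is the element $\EW_u$ of $\WQSym$ defined in~\cite{NT}. Letting the
permutations in the same set rearrange the letters of $u$ gives an element
$\LW_u$ of $\WQSym^*$. Both families are unitriangular, and a single lemma
shows that they have the same structure constants. This proves freeness,
cofreeness and self-duality at once, over the integers. The bidendriform axioms
are read off from words, and the primitive Lie algebra is handled by two
inductions on the degree. The only outside theorem needed is Friedrichs'
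criterion for Lie polynomials.

The isomorphism $\EW_u\mapsto\LW_u$ turns out to give the pairing of~\cite{FP},
so what we offer is a shorter proof and not a new pairing. We know the
thesis~\cite{Var} only through the account in~\cite{Ml}, and its isomorphism may
be close to this one.

{\footnotesize
\bigskip {\it Notations -- }
The ground field $\K$ has characteristic $0$; this matters only in the last
step of Section~\ref{lie}. Alphabets are infinite and totally ordered, and we
allow infinite linear combinations of words of bounded length. The word
$\pack(w)$ is obtained by renaming the distinct letters of $w$ as $1,2,\ldots$ in
increasing order, and $\PW$ is the set of \emph{packed} words, those with
$\pack(w)=w$. We write $|w|$ for the length of $w$, $\last(w)$ for its last
letter, $w_I$ for its subword at a set $I$ of positions, and $w[k]$ for the
word obtained by adding $k$ to each letter. The set of shuffles of two words
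with no common letter is $x\shuffle y$. For packed words,
$u\oplus v=u\cdot v[\max(u)]$, with no shift if $u$ is empty. The part of
positive degree of a graded algebra $H$ is $H^+$, and its graded dual is $H^*$.
\par}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Hopf algebra $\WQSym$}

\subsection{Operations on words}

The algebra $\WQSym$ has the basis $\M_u(A)=\sum_{\pack(w)=u}w$, where
$u\in\PW$ and $w$ runs over the words on an alphabet $A$. Its product is
concatenation. Let $A'\hplus A''$ be the union of two alphabets, ordered so
that $A'<A''$. For a word $w$ on it, let $w'$ and $w''$ be its subwords on $A'$
and $A''$. The coproduct $\Delta F$ is the image of $F(A'\hplus A'')$ under
$w\mapsto w'\otimes w''$. In terms of the basis $(\N_u)$ of $\WQSym^*$ dual to
$(\M_u)$, these definitions read
\begin{equation}\label{dual}
\N_u\N_v=\sum_{w\in u\shuffle v[\max(u)]}\N_w,
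\qquad
\Delta\N_w=\sum_{w=xy}\N_x\otimes\N_y .
\end{equation}
Here and below, an index which is not packed stands for its packed word.

The product splits according to the place of the rightmost maximal letter. For
words $x,y$, not both empty, set
\begin{equation}
x\ll y=\begin{cases}xy&\text{if }\max(x)>\max(y),\\0&\text{otherwise,}\end{cases}
\qquad x\gg y=xy-x\ll y,
\end{equation}
the empty word counting as having a maximum below all letters. The coproduct
splits according to the last letter. Let $\pi_\ll(w)$ (resp.\ $\pi_\gg(w)$) be
$w'\otimes w''$ if $\last(w)$ is in $A'$ (resp.\ $A''$), and $0$ otherwise. For
$F\in\WQSym^+$, evaluated on $A'\hplus A''$, define $\Delta_\ll$ and
$\Delta_\gg$ by
\begin{equation}
\pi_\ll F=\Delta_\ll F+F\otimes1,\qquad \pi_\gg F=\Delta_\gg F+1\otimes F .
\end{equation}

Packing preserves all comparisons between letters. So $\WQSym^+$ is stable
under the four operations, and
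\begin{equation}\label{halfprod}
\M_u\ll\M_v=\sum_{\substack{xy\in\PW,\ \max(x)>\max(y)\\
\pack(x)=u,\ \pack(y)=v}}\M_{xy},
\qquad
\M_u\gg\M_v=\sum_{\substack{xy\in\PW,\ \max(x)\le\max(y)\\
\pack(x)=u,\ \pack(y)=v}}\M_{xy},
\end{equation}
\begin{equation}\label{halfcop}
\Delta_\ll\M_w=\sum_{\substack{w\in u\shuffle v[\max(u)]\\
\last(w)\le\max(u)}}\M_u\otimes\M_v,
\qquad
\Delta_\gg\M_w=\sum_{\substack{w\in u\shuffle v[\max(u)]\\
\last(w)>\max(u)}}\M_u\otimes\M_v,
\end{equation}
where $u$ and $v$ are nonempty packed words.\footnote{In~\cite{NT}, $\last(w)$
is compared with $|u|$. This is correct for parking functions, but is a
misprint for packed words. For instance, $\Delta_\ll$ kills the image
$\G_{112}+\G_{113}$ of $\M_{112}$ in $\PQSym^*$.}
The result to be proved is the following.

\begin{theorem}[\cite{NT}]\label{main}
With the operations \eqref{halfprod} and \eqref{halfcop}, $\WQSym$ is a
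bidendriform bialgebra, and a sub-bidendriform bialgebra of $\PQSym^*$. It is
free as an algebra, cofree as a coalgebra, and isomorphic to $\WQSym^*$ as a
graded Hopf algebra. Its primitive Lie algebra is free.
\end{theorem}

\subsection{The bidendriform axioms}

There are three groups of axioms~\cite{Foi07}, for $a,b,c\in\WQSym^+$. The
first is
\begin{equation}
(a\ll b)\ll c=a\ll(bc),\quad
(a\gg b)\ll c=a\gg(b\ll c),\quad
(ab)\gg c=a\gg(b\gg c).
\end{equation}
On nonempty words $x,y,z$, both sides of these three equations keep $xyz$
exactly when its rightmost maximal letter lies in $x$, in $y$, and in $z$,
respectively.

With $\overline\Delta=\Delta_\ll+\Delta_\gg$, the second group is
\begin{equation}
\begin{gathered}
(\Delta_\ll\otimes\Id)\Delta_\ll=(\Id\otimes\overline\Delta)\Delta_\ll,\qquad
(\Delta_\gg\otimes\Id)\Delta_\ll=(\Id\otimes\Delta_\ll)\Delta_\gg,\\
(\overline\Delta\otimes\Id)\Delta_\gg=(\Id\otimes\Delta_\gg)\Delta_\gg.
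\end{gathered}
\end{equation}
Evaluate on $A_1\hplus A_2\hplus A_3$. Both sides of these three equations
split a word into its three subwords. They keep it exactly when all three are
nonempty and its last letter lies in $A_1$, in $A_2$, and in $A_3$,
respectively.

The third group consists of four compatibility relations, which fit in one
formula. For $\alpha,\beta\in\{\ll,\gg\}$, write
$\Delta a=\sum a_1\otimes a_2$ and $\pi_\alpha b=\sum b_1\otimes b_2$ with
homogeneous factors. The relations are
\begin{equation}\label{compat}
\Delta_\alpha(a\mathbin\beta b)=\sum a_1b_1\otimes(a_2\mathbin\beta b_2),
\end{equation}
where the terms having a tensor factor of degree $0$ are omitted. For example,
if $\overline\Delta a=a'\otimes a''$ and $\Delta_\ll b=b'_\ll\otimes b''_\ll$ in
Sweedler's notation, the case where $\alpha$ and $\beta$ are both $\ll$ expands to
\begin{equation*}
\Delta_\ll(a\ll b)=a'b'_\ll\otimes(a''\ll b''_\ll)+b'_\ll\otimes(a\ll b''_\ll)
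+a'b\otimes a''+b\otimes a .
\end{equation*}

To prove \eqref{compat}, take nonempty words $x,y$ on $A'\hplus A''$ such that
$x''y''$ is nonempty. The maximal letter of $xy$ is in $A''$, so $\max(x)$ and
$\max(y)$ compare as $\max(x'')$ and $\max(y'')$ do. The last letter of $xy$ is
that of $y$. Thus $\pi_\alpha(x\mathbin\beta y)$ equals
$x'y'\otimes(x''\mathbin\beta y'')$ if $\pi_\alpha(y)\ne0$, and vanishes
otherwise. Summing over the words $x$ of $a$ and $y$ of $b$ gives
\eqref{compat}. Hence,

\begin{proposition}\label{bid}
$\WQSym$ is a bidendriform bialgebra.
\end{proposition}

\subsection{The embedding in $\PQSym^*$}

A word $w$ on the positive integers is a \emph{parking function} if, for each
$d\le|w|$, at least $d$ of its letters are $\le d$. In general, $\Park(w)$ is
obtained by taking the least $d$ for which this fails, subtracting $1$ from
all letters greater than $d$, and repeating. Such a $d$ is not a letter of $w$,
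so $\pack(\Park(w))=\pack(w)$.

The bidendriform bialgebra $\PQSym^*$ of~\cite{NTpark} has a basis $(\G_\a)$
indexed by parking functions. The product $\G_\a\G_\b$ is the sum of the
$\G_\c$ with $\c=xy$, $\Park(x)=\a$ and $\Park(y)=\b$. Its part
$\G_\a\ll\G_\b$ consists of the terms with $\max(x)>\max(y)$. The reduced
coproduct $\overline\Delta\G_\c$ is the sum of the $\G_\a\otimes\G_\b$ with
$\a,\b$ nonempty and $\c\in\a\shuffle\b[|\a|]$. Its part $\Delta_\ll\G_\c$
consists of the terms where $\last(\c)$ comes from $\a$. The remaining terms
form $\gg$ and $\Delta_\gg$. Let
\begin{equation}
\iota(\M_u)=\sum_{\pack(\a)=u}\G_\a .
\end{equation}
This map is injective, since every packed word is a parking function.

As $\pack\circ\Park=\pack$, the coefficient of $\G_\c$ in
$\iota(\M_u)\ll\iota(\M_v)$ is that of $\M_{\pack(\c)}$ in \eqref{halfprod}.
Next, all words of $\a\shuffle\b[|\a|]$ are parking functions, and the letters of
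$\a$ are smaller than those of $\b[|\a|]$. So packing maps this set bijectively
onto $u\shuffle v[\max(u)]$, where $u=\pack(\a)$ and $v=\pack(\b)$, and it
preserves the origin of the last letter. The coefficient of
$\G_\a\otimes\G_\b$ in $\Delta_\ll\iota(\M_w)$ is therefore that of
$\M_u\otimes\M_v$ in \eqref{halfcop}. The same holds for $\gg$ and $\Delta_\gg$.
Hence,

\begin{proposition}\label{emb}
The injection $\iota$ commutes with $\ll$, $\gg$, $\Delta_\ll$ and $\Delta_\gg$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multiplicative bases and duality}

\subsection{The pseudo-permutohedron order}

For two words $u,w$ of length $n$, write $u\preceq w$ if, for all $i<j$,
\begin{equation}\label{order}
u_i>u_j\ \Longrightarrow\ w_i>w_j,
\qquad\qquad
u_i=u_j\ \Longrightarrow\ w_i\ge w_j .
\end{equation}
This depends only on $\pack(u)$ and $\pack(w)$. It is a partial order on packed
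words, because a packed word is determined by the comparisons between its
letters. Call $I\subseteq\{1,\ldots,n\}$ a \emph{cut} of $u$ if $u_i<u_j$
whenever $i<j$, $i\in I$ and $j\notin I$. The complement of $I$ is always
denoted by $J$.

The next lemma is the familiar way of splitting a $P$-partition in the sense
of Stanley~\cite{St}.

\begin{lemma}\label{key}
{\rm(a)} If $|x|=|u|$ and $|y|=|v|$, then $u\oplus v\preceq xy$ iff
$u\preceq x$ and $v\preceq y$.

{\rm(b)} Suppose that all letters of $w_I$ are smaller than all letters of
$w_J$. Then $u\preceq w$ iff $I$ is a cut of $u$, $u_I\preceq w_I$ and
$u_J\preceq w_J$.
\end{lemma}

\begin{proof}
Only the pairs $i<j$ with one position in each part need attention. In (a),
such a pair is strictly increasing in $u\oplus v$, so it imposes nothing. In
(b), if $i\in J$ and $j\in I$, then $w_i>w_j$ and \eqref{order} holds. If
$i\in I$ and $j\in J$, then $w_i<w_j$, and \eqref{order} holds iff $u_i<u_j$.
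\end{proof}

\subsection{A basis of $\WQSym$}

As in~\cite{NT}, let
\begin{equation}
\EW_u=\sum_{u\preceq w}w=\sum_{v\in\PW,\ u\preceq v}\M_v .
\end{equation}
These elements are unitriangular over the $\M_v$. Part (a) of the lemma
computes their products. A word $w$ on $A'\hplus A''$ amounts to the set $I$ of
positions of its letters in $A'$, together with the words $w'=w_I$ and
$w''=w_J$. So part (b) computes their coproducts, and we recover two formulas
from~\cite{NT} and~\cite{FP}.

\begin{proposition}\label{E}
The $\EW_u$ form a basis of $\WQSym$, and
\begin{equation}
\EW_u\EW_v=\EW_{u\oplus v},\qquad
\Delta\EW_u=\sum_{I\text{ cut of }u}\EW_{u_I}\otimes\EW_{u_J}.
\end{equation}
\end{proposition}

For example, $\EW_{212}=\M_{212}+\M_{211}+\M_{312}+\M_{321}$. The proper
nonempty cuts of $212$ are $\{2\}$, $\{3\}$ and $\{2,3\}$, so that
\begin{equation}\label{exE}
\overline\Delta\EW_{212}=\EW_1\otimes\EW_{11}+\EW_1\otimes\EW_{21}
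+\EW_{12}\otimes\EW_1 .
\end{equation}

\subsection{A basis of $\WQSym^*$}

For $u$ of length $n$ and $\sigma\in\SG_n$, let $u\sigma^{-1}$ be the word
obtained by moving each letter $u_i$ to position $\sigma_i$. Set
\begin{equation}
\LW_u=\sum_{\sigma\in\SG_n,\ u\preceq\sigma}\N_{u\sigma^{-1}} .
\end{equation}

\begin{proposition}\label{L}
The $\LW_u$ form a basis of $\WQSym^*$, and
\begin{equation}
\LW_u\LW_v=\LW_{u\oplus v},\qquad
\Delta\LW_u=\sum_{I\text{ cut of }u}\LW_{u_I}\otimes\LW_{u_J}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Basis.} An inversion of a word is a pair of positions carrying strictly
decreasing letters. Let $u\preceq\sigma$ and $i<j$. If $u_i\ge u_j$, then
$\sigma_i>\sigma_j$, and this pair gives no inversion of $u\sigma^{-1}$. If
$u_i<u_j$, it gives one iff $\sigma_i>\sigma_j$. So the number of inversions is
largest for $\sigma=n\cdots21$, which lies above $u$, and for no other $\sigma$.
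Thus, if $\bar u$ is the mirror image of $u$, then $\LW_u$ is $\N_{\bar u}$ plus
terms $\N_w$ where $w$ has fewer inversions than $\bar u$. The family is
unitriangular.

\emph{Product.} A permutation $\sigma=xy$ with $|x|=|u|$ and $|y|=|v|$ amounts
to the set $S$ of letters of $x$, together with the permutations
$\rho=\pack(x)$ and $\tau=\pack(y)$. By (a), $u\oplus v\preceq\sigma$ iff
$u\preceq\rho$ and $v\preceq\tau$. The word $(u\oplus v)\sigma^{-1}$ carries
$u\rho^{-1}$ at the positions in $S$, and $(v\tau^{-1})[\max(u)]$ at the others.
By \eqref{dual}, summing over $S$ gives $\N_{u\rho^{-1}}\N_{v\tau^{-1}}$. Now
sum over $\rho$ and $\tau$.

\emph{Coproduct.} By \eqref{dual}, the terms of $\Delta\LW_u$ are obtained by
choosing $\sigma\succeq u$ and breaking $u\sigma^{-1}$ after $k$ letters. A pair
$(\sigma,k)$ amounts to the set $I=\{i:\sigma_i\le k\}$, together with the
permutations $\rho=\sigma_I$ and $\tau=\pack(\sigma_J)$. By (b),
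$u\preceq\sigma$ iff $I$ is a cut of $u$, $u_I\preceq\rho$ and
$u_J\preceq\tau$. The two pieces of $u\sigma^{-1}$ are $u_I\rho^{-1}$ and
$u_J\tau^{-1}$. Summing over $\rho$ and $\tau$ gives
$\LW_{u_I}\otimes\LW_{u_J}$.
\end{proof}

For example, the permutations above $212$ are $321$ and $312$, so
$\LW_{212}=\N_{212}+\N_{122}$. Its reduced coproduct is
\begin{equation}
\N_1\otimes\N_{11}+\N_1\otimes\N_{12}+(\N_{12}+\N_{21})\otimes\N_1
=\LW_1\otimes\LW_{11}+\LW_1\otimes\LW_{21}+\LW_{12}\otimes\LW_1,
\end{equation}
in agreement with \eqref{exE}.

\subsection{Self-duality}

Propositions~\ref{E} and~\ref{L} give the same structure constants. Moreover,
a packed word is in a unique way an $\oplus$-product of nonempty
$\oplus$-indecomposable words: one breaks it at every place where all letters
on the left are smaller than all letters on the right. So both algebras are
free. Dually, the coproduct of the basis of $\WQSym$ dual to $(\LW_u)$ is the
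deconcatenation of these factorizations. Hence,

\begin{theorem}\label{sd}
The map $\EW_u\mapsto\LW_u$ is an isomorphism of graded Hopf algebras from
$\WQSym$ to $\WQSym^*$. The algebra $\WQSym$ is free on the $\EW_u$ with $u$
indecomposable, and the coalgebra $\WQSym$ is cofree. All this holds over
$\mathbb Z$.
\end{theorem}

The associated pairing of $\EW_u$ with $\EW_v$ counts the $\sigma$ such that
$u\preceq\sigma$ and $v\preceq u\sigma^{-1}$. These permutations are the
pictures of~\cite{FP}. We have thus written the Gram matrix of that pairing as
a product of two unitriangular matrices, up to the order of the indices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The primitive Lie algebra}\label{lie}

We use Friedrichs' criterion~\cite[Theorems~0.5 and~1.4]{Reu}: in
characteristic $0$, if the free algebra $\K\langle X\rangle$ is given the
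coproduct for which the elements of $X$ are primitive, then its primitive
elements form the free Lie algebra on $X$.

The following statement is due to Foissy~\cite{Foi23}. The first step of our
proof is the graded case of Cohn's weak algorithm~\cite[Chapter~2]{Cohn}. The
idea of combining it with an induction on coproducts goes back to
Kharchenko~\cite{Kh}.

\begin{proposition}\label{prim}
Let $H$ be a graded connected bialgebra, freely generated as an algebra by a set
$Y$ of homogeneous elements of positive degree. Then its Lie algebra $\g$ of
primitive elements is free.
\end{proposition}

\begin{proof}
Let $R$ be the right ideal $\g H$. For each $n$, choose a basis $X_n$ of a
complement of $\g_n\cap\sum_{m<n}\g_mH$ in $\g_n$, and let $X=\bigcup X_n$. By
induction on the degree, $R=\sum_{x\in X}xH$. We first show that
\begin{equation}\label{indep}
\sum_{x\in X}xh_x=0\quad\Longrightarrow\quad h_x=0\ \text{ for all }x .
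\end{equation}
We may assume that the relation is homogeneous, and we argue by induction on its
degree $n$. For $x\in X_n$, the $h_x$ are scalars, and they vanish by the choice
of $X_n$. The other $h_x$ lie in $H^+=\bigoplus_{y\in Y}Hy$, say
$h_x=\sum_y h_{x,y}\,y$. Then $\sum_x xh_{x,y}=0$ for each $y$. These relations
have smaller degree, so all $h_{x,y}$ vanish. This proves \eqref{indep}.
Grouping monomials by their first letter, we see by induction that $X$ freely
generates a subalgebra $F$ of $H$.

Next we show that $\g\subseteq F$. Let $q:H\to H/R$ be the quotient map, and put
\begin{equation}
\delta(h)=(\Id\otimes q)(\Delta h-h\otimes1).
\end{equation}
Then $\delta$ vanishes on $\g$. For $x\in X$, we have
$\Delta(xh)=(x\otimes1)\Delta h+(1\otimes x)\Delta h$, and the last term lies in
$H\otimes R$. So $\delta(xh)=(x\otimes1)\delta(h)$.

We claim that every homogeneous $h$ with $\delta(h)=0$ lies in $F$. This is
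clear in degree $0$. In positive degree, applying the counit to the first factor
gives $q(h)=0$. So $h=\sum xh_x$, with $h_x$ homogeneous of smaller degree, and
$\sum(x\otimes1)\delta(h_x)=0$. Expanding along a basis of $H/R$ and using
\eqref{indep}, we get $\delta(h_x)=0$ for all $x$. By induction $h_x\in F$, so
$h\in F$.

Thus $\g$ is the space of primitive elements of $F=\K\langle X\rangle$, whose
generators are primitive. By Friedrichs' criterion, it is the free Lie algebra
on $X$.
\end{proof}

By Theorem~\ref{sd}, this applies to $\WQSym$. Together with
Propositions~\ref{bid} and~\ref{emb}, this completes the proof of
Theorem~\ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\footnotesize

\bibitem{BZ} N. Bergeron and M. Zabrocki,
\emph{The Hopf algebras of symmetric functions and quasi-symmetric functions in
non-commutative variables are free and co-free},
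J. Algebra Appl. {\bf 8} (2009), 581--600.

\bibitem{Cohn} P. M. Cohn,
\emph{Free rings and their relations}, 2nd ed., Academic Press, 1985.

\bibitem{Foi07} L. Foissy,
\emph{Bidendriform bialgebras, trees, and free quasi-symmetric functions},
J. Pure Appl. Algebra {\bf 209} (2007), 439--459.

\bibitem{Foi12} L. Foissy,
\emph{Free and cofree Hopf algebras},
J. Pure Appl. Algebra {\bf 216} (2012), 480--494.

\bibitem{Foi23} L. Foissy,
\emph{Primitive elements of a connected free bialgebra}, arXiv:2309.16199.

\bibitem{FMP} L. Foissy, C. Malvenuto and F. Patras,
\emph{A theory of pictures for quasi-posets},
J. Algebra {\bf 477} (2017), 496--515.

\bibitem{FP} L. Foissy and F. Patras,
\emph{Surjections as double posets},
S\'em. Lothar. Combin. {\bf 82} (2020), Art. B82a. We refer to the preprint
version, arXiv:1803.06119.

\bibitem{Hiv} F. Hivert,
\emph{Combinatoire des fonctions quasi-sym\'etriques},
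Ph.D. thesis, Marne-la-Vall\'ee, 1999.

\bibitem{Kh} V. K. Kharchenko,
\emph{Braided version of Shirshov--Witt theorem},
J. Algebra {\bf 294} (2005), 196--225.

\bibitem{KLNPS} D. Krob, M. Latapy, J.-C. Novelli, H. D. Phan and S. Schwer,
\emph{Pseudo-permutations I: first combinatorial and lattice properties},
Proc. FPSAC 2001.

\bibitem{MR} C. Malvenuto and C. Reutenauer,
\emph{A self paired Hopf algebra on double posets and a Littlewood--Richardson
rule}, J. Combin. Theory Ser. A {\bf 118} (2011), 1322--1333.

\bibitem{Ml} H. Mlodecki,
\emph{Decompositions of packed words and self duality of Word Quasisymmetric
Functions}, Comb. Theory {\bf 4} (2024), no.~1; arXiv:2205.13949.

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon,
\emph{Polynomial realizations of some trialgebras},
Proc. FPSAC 2006; arXiv:math/0605061.

\bibitem{NTpark} J.-C. Novelli and J.-Y. Thibon,
\emph{Hopf algebras and dendriform structures arising from parking functions},
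Fund. Math. {\bf 193} (2007), 189--241.

\bibitem{Reu} C. Reutenauer,
\emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{St} R. P. Stanley,
\emph{Ordered structures and partitions},
Mem. Amer. Math. Soc. {\bf 119} (1972).

\bibitem{Var} Y. Vargas,
Ph.D. thesis, Universit\'e du Qu\'ebec \`a Montr\'eal, as cited in~\cite{Ml}.

\bibitem{YZ} B.-F. Yu and G.-S. Zhou,
\emph{A generalization of the Shirshov--Witt theorem}, arXiv:2612.08758.

\end{thebibliography}

\end{document}
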